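# Closed range for $\bar\partial$ where $Z(q)$ degenerates: the sharp order of vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider bounded $C^4$ domains in $\mathbb C^n$ whose Levi form has at most $q-1$ negative and at least $n-q-1$ positive eigenvalues. Suppose that the $q$-th eigenvalue vanishes to order at most $k$ at points where the Levi null space has dimension $m$. If $(m-1)k<2m$, we prove closed range, vanishing of $L^2$ cohomology, and a subelliptic estimate in degree $q$. The threshold and the subelliptic exponent are sharp up to endpoints. The main theorem of Harrington and Raich on boundary invariants is a special case of $k=2$. Some of our counterexamples have real-analytic boundary and satisfy $Z(q)$ at all but one point.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded domain with $C^4$ boundary, and let $1\le q\le n-1$. Let $\mu_1\le\dots\le\mu_{n-1}$ be the eigenvalues of the Levi form $\mathcal L$. As in [HR2], assume

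$$\mu_q\ge0\quad\text{and}\quad\mu_{q+1}>0\quad\text{on }b\Omega. \tag{H}$$

The second condition is void if $q=n-1$. Condition $Z(q)$ fails exactly on $\Sigma=\{\mu_q=0\}$. For $p\in\Sigma$, let $m(p)\in[1,q]$ be the dimension of the null space of $\mathcal L_p$.

Put $Q(u)=\|\bar\partial u\|^2+\|\bar\partial^*u\|^2$ for $(0,q)$-forms $u\in\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$. We study the estimate

$$\|u\|^2\le C\,Q(u). \tag{E}$$

It holds if and only if the harmonic space $\mathcal H^q(\Omega)$ is trivial and $\bar\partial$ has closed range in $L^2_{0,q}$ and $L^2_{0,q+1}$. It gives all five conclusions of the main theorem of [HR2], including boundedness of the $\bar\partial$-Neumann operator $N_q$.

### Previous results

The case $\Sigma=\emptyset$ goes back to Hörmander and Kohn [Hö, FK]. The most general sufficient condition for (E) that I know of under (H) is *weak $Z(q)$*, due to Harrington and Raich [HR1]. Locally, it asks for a Hermitian matrix function $\Upsilon$ on $T^{1,0}b\Omega$, which we take to be $C^2$, with

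$$0\le\Upsilon\le I,\qquad \operatorname{tr}(\Upsilon\mathcal L)\le\mu_1+\dots+\mu_q,\qquad\operatorname{tr}\Upsilon\ne q .$$

To state the main theorem of [HR2], restrict $\mathcal L$ to the spectral subbundle extending the null space at $p$. Let $\tau^3_p$ and $\tau^4_p$ be the differential and Hessian at $p$ of the resulting matrix. The theorem gives (E), by way of weak $Z(q)$, if each $p\in\Sigma$ admits a constant matrix $N\ge0$ such that, for all nonzero $X\in T_pb\Omega$,

$$\operatorname{tr}(N\tau^3_p(X))=0,\qquad\text{and}\qquad \tau^3_p(X)N=0\ \Rightarrow\ \operatorname{tr}(N\tau^4_p(X,X))>0. \tag{HR}$$

Later work gives necessary conditions for strong closed range estimates [HR3] and vanishing theorems on $Z(q)$ domains in manifolds [CHR]. Subelliptic estimates on certain non-pseudoconvex domains were proved by Ho [Ho1, Ho2] and Khanh–Zampieri [KZ]. The introduction of [Ho3] raises the question of solving $\bar\partial$ when the $n-q$ eigenvalues in $Z(q)$ are allowed to vanish.

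### New results

**Definition.** Let $k\ge2$ be real. A point $p\in\Sigma$ has *order at most $k$* if there is a $C^2$ submanifold $S\subset b\Omega$ through $p$ such that:

1. $\mu_q\ge c\operatorname{dist}(\cdot,S)^k$ near $p$, for some $c>0$;
2. no nonzero Levi null vector $L$ at $p$ has both $\operatorname{Re}L$ and $\operatorname{Im}L$ tangent to $S$.

Condition 2 is automatic if $S$ is a point, a curve, or totally real. Put

$$\varepsilon(m,k)=\frac{2m-(m-1)k}{2(k+2)} .$$

**Theorem A.** *Assume* (H).

(a) *Let $p\in\Sigma$ have order at most $k$, let $m=m(p)$, and suppose $(m-1)k<2m$. Then for $0<\varepsilon<\varepsilon(m,k)$ and all $u$ supported near $p$,*
$$\|u\|_{H^\varepsilon(\Omega)}^2\le C\,(Q(u)+\|u\|^2).\tag{1.1}$$

(b) *Suppose that each $p\in\Sigma$ either is as in* (a) *or has a neighborhood on which weak $Z(q)$ holds. Then* (E) *holds. If every $p\in\Sigma$ is as in* (a)*, then $N_q$ is compact.*

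Call $\Omega$ an *$(m,k)$-domain* if it is bounded and $C^4$, satisfies (H), and has $\Sigma=\{0\}$, $m(0)=m$, and $\mu_q(Z)\ge c|Z|^k$ on $b\Omega$.

**Theorem B.** *Let $1\le m\le q\le n-1$ and $k\ge2$.*

(a) *If $(m-1)k>2m$, there is an $(m,k)$-domain on which $\bar\partial:L^2_{0,q-1}\to L^2_{0,q}$ does not have closed range. The boundary can be taken real-analytic if $m\ge2$ and $k=12$, or if $m\ge5$ and $k=4$.*

(b) *If $(m-1)k<2m$ and $\varepsilon>\varepsilon(m,k)$, there is an $(m,k)$-domain on which* (1.1) *fails at $0$.*

Thus (H) alone does not imply closed range, and Ho's question has a negative answer in $L^2$. An explicit example with $q=2$ is, for almost every $M\ge1$, the component adjacent to $0$ of

$$\{(z_1,z_2,w)\in\mathbb C^3:\ \operatorname{Im}w>-|z_1^3-z_2^3|^2+M(|z_1|^2+|z_2|^2+|w|^2)^7\}.$$

**Proposition C.** *Under* (H)*, condition* (HR) *implies that $p$ has order at most $2$, with $S=\{p\}$. There is also a $(2,2)$-domain in $\mathbb C^3$ that does not satisfy weak $Z(2)$.*

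Since $\varepsilon(m,2)=1/4$ for every $m$, Theorem A contains the main theorem of [HR2] and adds subellipticity of every order below $1/4$. It also applies beyond weak $Z(q)$.

The substance of Theorem A is the case $m\ge2$; for $m=1$ the exponent is the familiar $1/(k+2)$. Sharpness is asserted within the $C^4$ class used in [HR2]. We do not decide the endpoints $(m-1)k=2m$ and $\varepsilon=\varepsilon(m,k)$.

**Borrowed ideas.** Section 3 uses Green currents as in Duval–Sibony [DS] and an energy argument modeled on Fornæss–Sibony [FS]. The bounded weight in Section 4 follows Catlin [Ca]. The module argument in Section 5 is in the spirit of Laufer [La]. The counterexamples were suggested by the gap between sup-norm and $L^2$ estimates that Journé and Trépreau [JT] found for Maire's systems of vector fields.

We use the Andreotti–Grauert theorem [AG] in the following form. Call an open set $D\subset\mathbb C^n$ *$j$-complete* if it has a $C^2$ exhaustion (equivalently, by approximation, a smooth one) whose complex Hessian has at least $n-j+1$ positive eigenvalues everywhere. Then $H^i(D,\mathcal F)=0$ for all $i\ge j$ and all coherent sheaves $\mathcal F$.

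We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For Hermitian matrices we write $N\cdot A=\sum N^{j\bar l}A_{j\bar l}$.

## 2. The basic inequality

This section is standard; compare [Hö, HR1]. Let $D$ be bounded with a $C^4$ defining function $r$, and normalize $\mathcal L=\partial\bar\partial r/|\nabla r|$. In this section all integrals and adjoints carry the weight $e^{-\phi}$, where $\phi=\lambda|z|^2$ and $\lambda\ge0$. Constants do not depend on $\lambda$. Vector fields act on the Cartesian coefficients of forms.

By density [Hö, Proposition 2.1.1], it suffices to consider forms in $C^1(\overline D)\cap\operatorname{Dom}\bar\partial^*$. Let $u$ be such a $(0,d)$-form, supported where a $C^2$ orthonormal $(1,0)$-frame $L_1,\dots,L_n$ is defined. The Morrey–Kohn–Hörmander identity [CS, Proposition 4.3.1] gives

$$Q_\lambda(u)\ge\sum_j\|\bar L_ju\|^2+\lambda d\|u\|^2+\int_{bD}(\mu_1+\dots+\mu_d)|u|^2.\tag{2.1}$$

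If $d=n$, then $u=0$ on $bD$ and all boundary terms are omitted.

Let $L=\sum L^j\partial_j$ be a $C^2$ field tangent to $bD$, and put $\delta_L=L-L\phi$. There is a $C^1$ field $X$ of type $(1,0)$, independent of $\lambda$, such that

$$\|\bar Lu\|^2=\|\delta_Lu\|^2-\lambda\big\||L|u\big\|^2-\int_{bD}\mathcal L(L,\bar L)|u|^2+\operatorname{Re}(\bar Xu,u)+O(\|u\|^2).\tag{2.2}$$

To see this, put $\delta'_L=\delta_L+\operatorname{div}L=-\bar L^*$ and $Y=\sum(\bar LL^j)\partial_j$. Then
$$\|\bar Lu\|^2=\|\delta_L'u\|^2-([\delta'_L,\bar L]u,u),\qquad[\delta'_L,\bar L]=\bar Y-\delta_Y+\lambda|L|^2+O(1).$$
Now integrate $\delta_Y$ by parts, using $Yr=-\partial\bar\partial r(L,\bar L)$ on $bD$. Also integrate by parts in the cross term of $\|\delta_L'u\|^2$. This gives (2.2).

Suppose $L_1,\dots,L_a$ are tangent to $bD$, and set
$$\mathcal E_a(u)=\sum_{j\le a}\|\delta_{L_j}u\|^2+\sum_{j>a}\|\bar L_ju\|^2+\|u\|^2.$$
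Expanding $X$ in the frame and integrating the first $a$ terms by parts gives

$$|(\bar Xu,u)|\lesssim\|u\|\,\mathcal E_a(u)^{1/2}.\tag{2.3}$$

Combining (2.1)–(2.3), we obtain

$$Q_\lambda(u)+C\|u\|^2\ge\tfrac12\mathcal E_a(u)+\lambda(d-a)\|u\|^2+\int_{bD}\Big(\sum_{j\le d}\mu_j-\sum_{j\le a}\mathcal L(L_j,\bar L_j)\Big)|u|^2.\tag{2.4}$$

Here $C$ depends only on $n$ and the $C^2$ norm of the frame.

Now take $D=\Omega$ and $d=q$, and assume (H).

**Points outside $\Sigma$.** Take $a=q-1$ and a frame that diagonalizes $\mathcal L$, in increasing order, at the given boundary point. The boundary coefficient in (2.4) is positive nearby. Hence, for $u$ supported near the point,

$$\lambda\|u\|^2\lesssim Q_\lambda(u)+\|u\|^2.\tag{2.5}$$

For $\lambda=0$ we also control $\|u\|_{L^2(b\Omega)}$. The elliptic estimate $\|u\|_{H^{1/2}}\lesssim\|u\|_{L^2(b\Omega)}+\|\Delta u\|_{H^{-1}}$ then gives the classical estimate (1.1) with $\varepsilon=1/2$. Both statements also hold near interior points.

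**Points of $\Sigma$.** Near $p\in\Sigma$, the eigenvalues that are zero, negative and positive at $p$ form three separated groups. Their spectral subbundles $E^0,E^-,E^+$ are therefore $C^2$. Choose the frame so that $L_1,\dots,L_m$ span $E^0$, the fields $L_{m+1},\dots,L_q$ span $E^-$, and $L_{q+1},\dots,L_{n-1}$ span $E^+$.

Choose unitary coordinates with $p=0$ and $L_j(0)=\partial/\partial z_j$, so that locally
$$\Omega=\{\operatorname{Im}z_n>\psi(z_1,\dots,z_{n-1},\operatorname{Re}z_n)\},\qquad \psi(0)=0,\quad d\psi(0)=0.$$
Extend the frame independently of $\operatorname{Im}z_n$. With $a=q$, the boundary coefficient in (2.4) vanishes identically. Thus

$$\mathcal E_q(u)\lesssim Q_\lambda(u)+\|u\|^2.\tag{2.6}$$

**Lemma 1.** *If weak $Z(q)$ holds near $p\in\Sigma$, then* (2.5) *holds near $p$.*

*Proof.* First, $\operatorname{tr}\Upsilon<q$. This is clear if $q=n-1$. Otherwise it follows from
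$$0\le\mu_1+\dots+\mu_q-\operatorname{tr}(\Upsilon\mathcal L)\le\mu_{q+1}(q-\operatorname{tr}\Upsilon).$$
Extend $\Upsilon$ independently of $\operatorname{Im}z_n$. Using the $C^2$ square root of $\Upsilon+I$, write $\Upsilon=\sum_i\pm Y_i\otimes\bar Y_i$ with $C^2$ tangent fields $Y_i$. Then
$$\sum_i\pm|\bar Y_iu|^2\le\sum_j|\bar L_ju|^2,\qquad\sum_i\pm|\delta_{Y_i}u|^2\ge0.$$
Insert (2.2) for the $Y_i$ into (2.1), and bound the errors by (2.3) and (2.6). This gives $\lambda\int(q-\operatorname{tr}\Upsilon)|u|^2\lesssim Q_\lambda(u)+\|u\|^2$. ∎

## 3. A maximum principle

The exponent $m-1$ in the next lemma is the source of the threshold in Theorem A.

**Lemma 2.** *Let $B$ be the unit ball of $\mathbb C^m$ and let $s>m-1$. Let $F\in C^2(\overline B)$ be real, and let $\beta:\mathbb C^m\to\mathbb C^m$ belong to every Sobolev space $H^j$. Suppose that the Hermitian matrix*
$$H_{j\bar l}=F_{j\bar l}-\partial_{\bar l}\beta_j-\partial_j\bar\beta_l$$
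*has a nonnegative eigenvalue at each point of $\overline B$. Then*
$$\max_{\overline B}F\le\max_{bB}F+C_{m,s}\|\beta\|_{H^s(\mathbb C^m)}.$$

*Proof.* **Step 1: a representing measure.** By adding an arbitrarily small multiple of $|z|^2$ to $F$, we may assume $\lambda_{\max}(H)>0$. A partition of unity gives a continuous matrix function $N\ge0$ with $\operatorname{tr}N=1$ and $N\cdot H>0$.

Put $\mathcal PG=N\cdot(G_{j\bar l})$. Since $\mathcal P|z|^2=1$, the weak maximum principle holds: if $G\ge0$ on $bB$ and $\mathcal PG\le0$, then $G\ge0$.

Fix $z_0\in B$. The map $(G|_{bB},-\mathcal PG)\mapsto G(z_0)$ is therefore a positive functional on a subspace of $C(bB)\oplus C(\overline B)$. This subspace contains $(1,1)$, which comes from $G=2-|z|^2$. By Hahn–Banach, there are positive measures $\omega$ on $bB$ and $\nu$ on $\overline B$ such that
$$G(z_0)=\int G\,d\omega-\int\mathcal PG\,d\nu\qquad(G\in C^2(\overline B)).$$
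Taking $G=1$ and $G=|z|^2$ shows that $\omega$ has mass $1$ and $\nu$ has mass at most $1$.

Set $T=N\nu$ and $\sigma=\delta_{z_0}-\omega$. These measures are supported in $\overline B$ and satisfy

$$T\ge0,\qquad\|\sigma\|\le2,\qquad\int G\,d\sigma=-\sum\int G_{j\bar l}\,dT^{j\bar l}.\tag{3.1}$$

Taking $G=F$ gives
$$F(z_0)\le\max_{bB}F+2\Big|\sum\int\partial_{\bar l}\beta_j\,dT^{j\bar l}\Big|.$$

Let $e_\xi(z)=\exp(2i\operatorname{Re}\sum\xi_jz_j)$, and define
$$M_\xi(a,b)=\sum a_j\bar b_l\int e_\xi\,dT^{j\bar l},\qquad u=\xi/|\xi|.$$
The forms $M_\xi$ are uniformly bounded. By Fourier inversion, Cauchy–Schwarz and dyadic summation, it suffices to prove

$$\int_{\Lambda/2\le|\xi|\le\Lambda}|M_\xi(\cdot,u)|^2\,d\xi\lesssim\Lambda^{2m-4}\log^2\Lambda\qquad(\Lambda\ge2).\tag{3.2}$$

By (3.1), $M_\xi(u,u)=\hat\sigma(\xi)/|\xi|^2$, where $\hat\sigma(\xi)=\int e_\xi\,d\sigma$ is bounded by $2$. So this component satisfies (3.2). This settles $m=1$.

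**Step 2: $m=2$.** We use only (3.1), with $\nu=\operatorname{tr}T$. For $x\in\overline B$ and $0<h\le1$, the complex Hessian of $\log(h^2+|z-x|^2)$ is at least $h^2(h^2+|z-x|^2)^{-2}I$. Hence (3.1) gives
$$\int\frac{h^2\,d\nu(z)}{(h^2+|z-x|^2)^2}\lesssim\log(2/h).$$
Summing over dyadic $h\in[1/\Lambda,1]$, we get

$$\int\frac{d\nu(z)}{\Lambda^{-2}+|z-x|^2}\lesssim\log^2\Lambda.\tag{3.3}$$

A positive semidefinite matrix $A$ satisfies $(\operatorname{tr}A)^2\ge|A|_{HS}^2$. Apply this to the convolution of $T$ with a Gaussian and use Plancherel:
$$\int\big(|\operatorname{tr}M_\xi|^2-|M_\xi|^2_{HS}\big)e^{-|\xi|^2/\Lambda^2}d\xi\ge0.$$
In an orthonormal basis $(u,u^\perp)$, the bracket equals
$$2\operatorname{Re}(M_{11}\overline{M_{22}})-|M_{12}|^2-|M_{21}|^2\le2\operatorname{Re}(M_{11}\overline{\operatorname{tr}M})-|M_{21}|^2.$$
Here $M_{11}=\hat\sigma/|\xi|^2$ and $\operatorname{tr}M=\hat\nu$. On $\mathbb C^2$ we have
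$$\int e_\xi(z)|\xi|^{-2}e^{-|\xi|^2/\Lambda^2}d\xi=\pi^2\int_{\Lambda^{-2}}^\infty t^{-2}e^{-|z|^2/t}dt\lesssim\frac1{\Lambda^{-2}+|z|^2}.$$
Together with (3.3), this yields

$$\int_{|\xi|\le\Lambda}|M_\xi(u^\perp,u)|^2d\xi\lesssim\iint\frac{d\nu(z)\,d|\sigma|(x)}{\Lambda^{-2}+|z-x|^2}\lesssim\log^2\Lambda.\tag{3.4}$$

**Step 3: $m>2$.** Let $V\subset\mathbb C^m$ be a complex 2-plane with orthonormal basis $v^1,v^2$. Put $\pi(z)=(\sum v^1_jz_j,\sum v^2_jz_j)$. The measures $\pi_*\sigma$ and $\pi_*(\sum v^a_j\bar v^b_lT^{j\bar l})$ satisfy (3.1) in $\mathbb C^2$. Thus (3.4) holds with $\xi$ integrated over $V$ and with $u^\perp\in V$.

Average this inequality over the unitary group, using polar coordinates. The result is
$$\int_{\xi\in\mathbb C^m,\ |\xi|\le\Lambda}|\xi|^{4-2m}\operatorname*{avg}_{a\perp\xi,\ |a|=1}|M_\xi(a,u)|^2\,d\xi\lesssim\log^2\Lambda.$$
This bounds the remaining components in (3.2). ∎

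## 4. Proof of Theorem A(a)

All norms are now unweighted unless indicated.

### 4.1 Coordinates

Use the frame and coordinates of (2.6). Put $t=\operatorname{Re}z_n$, $x=(z_1,\dots,z_{n-1},t)\in\mathbb R^{2n-1}$ and $D_t=-i\partial_t$. Complete $x$ to a coordinate system by $x_*=\operatorname{Im}z_n-\psi(x)$.

Let $X_j=L_j$ for $j\le q$, and $X_j=\bar L_j$ for $q<j<n$. These are vector fields in $x$ alone. A nonvanishing multiple of $\bar L_n$ has the form $X_n=\partial_{x_*}+Y$, where $Y$ is a field in $x$ alone and $Y(0)=D_t$. By (2.6), it suffices to prove

$$\|u\|^2_{H^\varepsilon}\lesssim\mathcal E(u):=\sum_{j\le n}\|X_ju\|^2+\|u\|^2\tag{4.1}$$

for scalar $C^1$ functions $u$ on $\{x_*\ge0\}$ supported near $0$.

Write $x=(z,y)$, where $z=(z_1,\dots,z_m)$ and $y\in\mathbb R^\ell$ collects the other real coordinates, including $t$. Thus $\ell=2n-1-2m$. The bundle $E^0$ has a basis
$$Z_j=\partial_{z_j}+a_j(x)\cdot\partial_y,\qquad a_j\in C^2,\quad a_j(0)=0.$$
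For a unit vector $c\in\mathbb C^m$, put $Z_c=\sum c_jZ_j$ and $\partial_c=\sum c_j\partial_{z_j}$.

With $r=\psi-\operatorname{Im}z_n$, we have $\partial r([Z_c,\bar Z_c])=\partial\bar\partial r(Z_c,\bar Z_c)$ and $\partial r(D_t)=(1+\psi_t^2)/2$. Therefore

$$[Z_c,\bar Z_c]=\Big(\sum A_{j\bar l}c_j\bar c_l\Big)D_t+\sum_{j<n}(b_jX_j+b_j'\bar X_j).\tag{4.2}$$

Here $b_j,b_j'\in C^1$, and the $C^2$ matrix $A$ is a positive multiple of $(\mathcal L(Z_j,\bar Z_l))$.

Let $f_i$ be real $C^2$ defining functions for $S$ with independent differentials, and put $d=(\sum f_i^2)^{1/2}$. Let $U$ be a small ball about $0$, of radius less than $1/2$. The two conditions in the Definition give

$$\lambda_{\max}(A)\gtrsim d^k,\qquad\sum_i|Z_cf_i|^2\gtrsim1\qquad\text{on }\overline U.\tag{4.3}$$

### 4.2 The estimate at one frequency

Fix a real $\varsigma\in C_c^\infty(\mathbb R)$ with $\varsigma(\theta)^2=\theta-1$ on $[2,12]$. For $\tau\ge1$, put $J=\tau^{1/2}\varsigma(D_t/\tau)$.

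**Proposition 3.** *Let $U$ be small enough, and let $0<\varepsilon<\varepsilon(m,k)$. For large $\tau$ and all $v\in C_c^\infty(\frac12U)$,*
$$\tau^{2\varepsilon}\|v\|^2\lesssim\int e\,dx,\qquad e=\sum_{j<n}|X_jv|^2+|v|^2+|(D_t-\tau-J^2)v|^2.$$

*Proof.* **Step 1: scales and weights.** Put $k'=k$ if $m\ge2$, and $k'=2$ if $m=1$. Then $2\le k'<4$. For a small $\eta>0$, set
$$R=\tau^{-1/(k+2)},\qquad K=\tau^\eta,\qquad R_1=KR,\qquad\rho=K^{-2}R^{k'/2}.$$
If $\eta$ is small, then

$$\tau R^k=R^{-2},\qquad\tau^{-1}\le R_1^2\le\rho,\qquad K\rho\le R/K.\tag{4.4}$$

Fix $M\ge\max(2n,1/\eta)$. Constants may depend on $\eta$ and $M$. They do not depend on $\tau$, on $v$, or on the points $x_0$ and $\zeta$ below.

Let $b=\theta(d^2/R^2)$ on $\overline U$, where $\theta$ is smooth, equals the identity on $[0,4]$, and is constant on $[5,\infty)$. Extend $b$ by zero. By (4.3), there are constants $c_1,C_1>0$ such that, on $\overline U$ and for large $\tau$,

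$$\lambda_{\max}(A)\ge2c_1d^k,\qquad|\bar Z_cZ_cb|\le C_1R^{-2},\qquad\operatorname{Re}\bar Z_cZ_cb\ge c_1R^{-2}\ \text{ where }d\le2R.\tag{4.5}$$

Put $\kappa=c_1/(2C_1)$. For $x_0=(z_0,y_0)\in U$, define
$$y'=y-y_0-2\operatorname{Re}\sum_ja_j(x_0)(z_j-z_{0j}),\qquad\xi=\Big(\frac{z-z_0}{R_1},\frac{y'}\rho\Big),\qquad W=e^{\kappa b}\langle\xi\rangle^{-2M}.$$
On $U$ we have $Z_jy'=a_j(x)-a_j(x_0)=O(R_1|\xi|)$. By (4.4), it follows that $|Z_c\xi|\lesssim\langle\xi\rangle/R_1$ and $|\bar Z_cZ_c\xi|\lesssim R_1^{-2}$. Hence

$$\bar Z_cZ_c\log W=\kappa\bar Z_cZ_cb+O(R_1^{-2}).\tag{4.6}$$

For $\zeta\in\mathbb C^m$, put
$$\Gamma(x)=\rho^{-2m}\Big\langle\frac{\zeta-z}\rho\Big\rangle^{-2M}W,\qquad\tilde\Gamma(x)=\rho^{-2m}\Big\langle\frac{\zeta-z}\rho\Big\rangle^{-M}\langle\xi\rangle^{-M}.$$
Then $\Gamma\lesssim\tilde\Gamma$ everywhere, and $|\nabla\Gamma|\lesssim\Gamma/\rho$ on $U$. Define
$$F(\zeta)=\int\Gamma|v|^2dx,\qquad\beta_j(\zeta)=\int\Gamma\,(Z_jv)\bar v\,dx,\qquad h(\zeta)=\int\tilde\Gamma e\,dx.$$
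Let $H$ be the matrix formed from $F$ and $\beta$ as in Lemma 2. Steps 2–4 prove that

$$\lambda_{\max}(H(\zeta))\ge-Ch(\zeta)\qquad(\zeta\in\mathbb C^m).\tag{4.7}$$

**Step 2: a Bochner identity.** Write $Z=Z_c$, $f=Zv$, $g=\bar Zv$ and $\alpha=Z\log W+\operatorname{div}Z$. For $G\in C^1_c(U)$,
$$\partial_c\int WG\,dy=\int W(Z+\alpha)G\,dy.$$
Set $F_0=\int W|v|^2dy$ and $B_c=\int Wf\bar v\,dy$. Then
$$\partial_cF_0-B_c=\int W(\alpha|v|^2+v\bar g)\,dy,\qquad\partial_c\bar B_c=\int W\big(\alpha v\bar f+|f|^2+v\overline{\bar Zf}\big)dy.$$
Apply $\bar\partial_c$ to the first identity, subtract the second, and use $Zg=\bar Zf+[Z,\bar Z]v$. This gives
$$\partial_c\bar\partial_cF_0-2\operatorname{Re}\bar\partial_cB_c=\int W\Big(|g+\bar\alpha v|^2+(\bar Z\alpha)|v|^2-|f|^2+v\overline{[Z,\bar Z]v}\Big)dy.$$

Convolve in $z$ with $\rho^{-2m}\langle\cdot/\rho\rangle^{-2M}$. The left side becomes $\sum H_{j\bar l}c_j\bar c_l$. On the right, take real parts, drop the first square, and insert (4.2) and (4.6).

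The terms $|f|^2$ and $(X_jv)\bar v$ contribute $O(h)$. For the terms with $\bar X_j$, write
$$(\bar X_jv)\bar v=\bar X_j|v|^2-v\overline{X_jv}$$
and integrate by parts. They contribute $O(\rho^{-1}F+h)$, and $\rho^{-1}\le R_1^{-2}$.

Every constant matrix $N\ge0$ of trace one is a convex combination of matrices $(c_j\bar c_l)$ with $|c|=1$. Put $a=N\cdot A$ and $b_N=\operatorname{Re}\sum N^{j\bar l}\bar Z_lZ_jb$. We have shown that

$$N\cdot H(\zeta)\ge\int\Gamma\big(\kappa b_N|v|^2+a\operatorname{Re}(\bar vD_tv)\big)dx-CR_1^{-2}F-Ch.\tag{4.8}$$

**Step 3: replacing $D_t$ by $\tau$.** Fix $\chi_1\in C_c^\infty(U)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $\frac12U$. Put $\gamma=\chi_1a\Gamma$.

Since $\tau\rho\ge1$, translation by $t'$ in the variable $t$ changes $\Gamma$ and $\tilde\Gamma$ by a factor of at most $C\langle\tau t'\rangle^{2M}$. It changes $\gamma$ by an amount of at most $C(\tau\rho)^{-1}\langle\tau t'\rangle^{2M+1}\Gamma$. The convolution kernel of $J$ is $\tau^{3/2}\check\varsigma(\tau t')$, where $\check\varsigma$ is a Schwartz function. Minkowski's inequality in the weighted $L^2$ norms therefore gives

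$$\|Jv\|_\Gamma^2\lesssim\tau F,\qquad\|Jv\|^2_{\tilde\Gamma}\lesssim\tau h,\qquad\|\Gamma^{-1}[J,\gamma]v\|_\Gamma^2\lesssim\tau^{-1}\rho^{-2}F.\tag{4.9}$$

Now $(J^2v,\gamma v)=(\gamma Jv,Jv)+(Jv,[J,\gamma]v)$, and the last term is $O(\rho^{-1}F)$. Also $|(D_t-\tau-J^2)v|^2\le e$. So (4.8) becomes

$$N\cdot H(\zeta)\ge\int\Gamma(\tau a+\kappa b_N)|v|^2+\int\gamma|Jv|^2-CK^{-2}R^{-2}F-Ch.\tag{4.10}$$

**Step 4: choosing $N$.** The set
$$P=\{x\in\overline U:\ |z-\zeta|\le K\rho,\ |y'|\le K\rho\}$$
is compact and convex, with diameter $O(K\rho)$. If it is empty, take any $N$.

Otherwise, $A$ differs on $P$ from an affine matrix function $A_1$ by $O(K^2\rho^2)$. The minimax theorem gives
$$\max_N\min_PN\cdot A_1=\min_P\lambda_{\max}(A_1).$$
Hence some $N$ satisfies
$$a\ge\min_P\lambda_{\max}(A)-CK^{-2}R^k\quad\text{on }P.$$
Here we used $K^2\rho^2=K^{-2}R^k$ when $m\ge2$. When $m=1$, the inequality is trivial with $N=1$.

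By (4.4), either $d\ge R$ throughout $P$ or $d\le2R$ throughout $P$. In both cases, (4.5) and the choice of $\kappa$ give, for large $\tau$,
$$\tau a+\kappa b_N\ge c_2R^{-2},\qquad\gamma\ge-CK^{-2}R^k\,\Gamma\qquad\text{on }P,$$
with a fixed $c_2>0$.

On $U\setminus P$ we have $\Gamma\lesssim K^{-M}\tilde\Gamma\le\tau^{-1}\tilde\Gamma$. We also have $|\tau a+\kappa b_N|+R^{-2}\lesssim\tau$ and $|\gamma|\lesssim\Gamma$. Thus (4.9) and (4.10) give
$$N\cdot H(\zeta)\ge(c_2-CK^{-2})R^{-2}F-Ch.$$
For large $\tau$, this proves (4.7).

**Step 5: the maximum principle.** Put $I(x_0)=\int\langle\xi\rangle^{-M}e\,dx$. Since $J$ acts only in $t$, the function $e$ is supported where $|z|$ is at most the radius of $U$. Define
$$w(\zeta)=C'\rho^{2-2m}\int\log(\rho^2+|\zeta-z|^2)\,\langle\xi\rangle^{-M}e\,dx.$$
Because $M\ge4$, all eigenvalues of the complex Hessian of $w$ are at least $C'h$. For $C'$ large, (4.7) shows that Lemma 2 applies to $F+w$ and $\beta$.

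On $\overline B$ we have $|w|\lesssim\rho^{2-2m}\log(1/\rho)\,I$. For $|\zeta|\ge1$ we have $F(\zeta)\lesssim I$. Let $F^*=\sup_{\mathbb C^m}F$, which is finite. Cauchy–Schwarz gives $|\nabla^j\beta|^2\lesssim\rho^{-2j}F^*\int\Gamma e\,dx$ for each $j$. Integrating in $\zeta$ and interpolating, we obtain
$$\|\beta\|_{H^s}^2\lesssim\rho^{-2s}F^*I.$$

Take $s=m-1+\eta$. Lemma 2 gives $F^*\lesssim\rho^{-2s}I+(\rho^{-2s}F^*I)^{1/2}$, so $F^*\lesssim\rho^{-2s}I$. Evaluating $F$ at $z_0$,

$$\rho^{-2m}\int_{|x-x_0|\le\rho}|v|^2dx\lesssim\rho^{-2s}I(x_0).\tag{4.11}$$

Integrate (4.11) over $x_0\in U$. The left side gives a constant times $\rho^\ell\|v\|^2$.

On the right, fix $x\in\operatorname{supp}e$ and $z_0$. The map $y_0\mapsto y'$ is defined on a convex set and has derivative $-\mathrm{Id}+O(\operatorname{diam}U)$. For small $U$, it is injective with Jacobian bounded away from zero. Hence $\int_U\langle\xi\rangle^{-M}dx_0\lesssim R_1^{2m}\rho^\ell$. It follows that
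$$\|v\|^2\lesssim R_1^{2m}\rho^{-2s}\int e=\tau^{O(\eta)}R^{2m-(m-1)k}\int e=\tau^{-2\varepsilon(m,k)+O(\eta)}\int e.$$
Taking $\eta$ small completes the proof. ∎

### 4.3 Summing the frequencies

Let $\xi=(\xi',\xi_t)$ now denote the variable dual to $x$. Choose a dyadic Littlewood–Paley function supported in $3\le|\xi|\le12$. Split it smoothly as $p_++p_-$, where $\xi_t\ge2$ on $\operatorname{supp}p_+$ and $\xi_t\le5/2$ on $\operatorname{supp}p_-$.

Suppose $u$ is supported where $x\in\frac14U$. Take $\chi\in C_c^\infty(\frac12U)$ equal to $1$ on $\frac13U$, and put
$$u_\pm=p_\pm(D_x/\tau)u,\qquad v_\pm=\chi u_\pm.$$
Friedrichs' commutator lemma gives $\mathcal E(v_\pm)\lesssim\mathcal E(u)$, uniformly in $\tau$. Rapid decay of the convolution kernels gives $\|u_\pm-v_\pm\|_{L^2H^1_x}\lesssim\tau^{-1}\|u\|$.

We have $(D_t-\tau-J^2)u_+=0$. Apply Proposition 3 to $v_+$ for each $x_*$ and integrate. For every $\varepsilon'<\varepsilon(m,k)$, this gives
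$$\|u_+\|^2\lesssim\tau^{-2\varepsilon'}\mathcal E(u).$$

On $\operatorname{supp}p_-$ we have $|\xi'|+\max(-\xi_t,0)\gtrsim1$. For $\xi_t<0$ and $f\in C^1_c([0,\infty))$,
$$\int_0^\infty|f'+\xi_tf|^2=\int_0^\infty(|f'|^2+\xi_t^2|f|^2)-\xi_t|f(0)|^2\ge\xi_t^2\int_0^\infty|f|^2.$$
Freezing the coefficients of $X_1,\dots,X_n$ at $0$ and using Plancherel, we get
$$\tau\|u_-\|\le C_U\,\mathcal E(u)^{1/2}+C(\operatorname{diam}U)\,\tau\|u_-\|.$$
The last term is absorbed if $U$ is small.

Summing over dyadic $\tau$, with $\varepsilon<\varepsilon'$, gives $\|u\|^2_{L^2H^\varepsilon_x}\lesssim\mathcal E(u)$. The identity $\partial_{x_*}u=X_nu-Yu$ then gives the same bound for $\partial_{x_*}u$ in $L^2H_x^{\varepsilon-1}$. Reflect $u$ evenly in $x_*$, and use
$$\langle(\xi,\xi_*)\rangle^{2\varepsilon}\le\langle\xi\rangle^{2\varepsilon}+\xi_*^2\langle\xi\rangle^{2\varepsilon-2}.$$
This proves (4.1), and hence Theorem A(a). ∎

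## 5. Proof of Theorem A(b)

**Closed range.** Choose smooth functions $\chi_i$ with $\sum\chi_i^2=1$ near $\overline\Omega$, each supported where either (2.5) or (1.1) holds. Fix $\lambda$ large. Summing (2.5) over the patches of the first kind gives, in weighted norms,
$$\|u\|^2\le Q_\lambda(u)+2\sum\nolimits'\|\chi_iu\|^2,$$
where the sum runs over the remaining patches.

The weighted and unweighted graph norms are equivalent. By (1.1) and Rellich's lemma, each remaining map $u\mapsto\chi_iu$ is compact from the graph norm to $L^2$. So every $L^2$-bounded sequence with $Q_\lambda\to0$ has a convergent subsequence.

By [Hö, Theorems 1.1.2 and 1.1.3], $\bar\partial$ has closed range in $L^2_{0,q}$ and $L^2_{0,q+1}$, and the $L^2$ cohomology group $\mathbf H$ in degree $(0,q)$ is finite dimensional. These statements do not depend on the weight. It remains to prove $\mathbf H=0$.

**Approximation.** Let $r$ be a $C^4$ defining function and put $\Omega_\delta=\{r<\delta\}$ for small $\delta>0$. Apply (2.4) on $\Omega_\delta$ with $d=q+1$ and $a=q$. Use finitely many frames whose first $n-1$ fields are tangent to the level sets of $r$ and diagonalize $\mathcal L$, in increasing order, at a point of $b\Omega$.

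By (H), the boundary terms are nonnegative for small patches and small $\delta$. A partition of unity and a large fixed $\lambda$ give $\|u\|^2\le Q_\lambda(u)$ in degree $q+1$. Thus $\bar\partial$ is solvable for closed $(0,q+1)$-forms on $\Omega_\delta$, with an $L^2$ bound independent of $\delta$.

Let $f\in L^2_{0,q}(\Omega)$ be closed. By density in the graph norm, there are smooth forms $f_i$ on $\mathbb C^n$ with $f_i\to f$ and $\bar\partial f_i\to0$ in $L^2(\Omega)$. Choose $\delta_i$ so small that $\|\bar\partial f_i\|_{L^2(\Omega_{\delta_i})}\to0$. Solve $\bar\partial g_i=\bar\partial f_i$ on $\Omega_{\delta_i}$ with $\|g_i\|\to0$. Then $f$ is the limit in $L^2(\Omega)$ of the forms $f_i-g_i$, which are closed on $\Omega_{\delta_i}$.

**Vanishing.** Each $\Omega_\delta$ is $(q+1)$-complete. Indeed, for large $C_1$, the complex Hessian of $\tilde r=e^{C_1(r-\delta)}-1$ has at least $n-q$ positive eigenvalues near $b\Omega_\delta$. Then $-\log(-\tilde r)+C_2|z|^2$ is a suitable exhaustion for large $C_2$.

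Suppose $\mathbf H\ne0$. Multiplication by the coordinates gives commuting operators on $\mathbf H$, so their transposes have a common eigenvector. Thus there are $a\in\mathbb C^n$ and a nonzero continuous functional $\Theta$ on the closed $L^2$ forms such that $\Theta$ vanishes on exact forms and
$$\Theta((z_j-a_j)f)=0\qquad\text{for all }j\text{ and all closed }f.$$

Consider the sheaf map $\mathcal O^n\to\mathcal O$ on $\Omega_\delta$ given by $(h_j)\mapsto\sum(z_j-a_j)h_j$. Its kernel is coherent, so $H^{q+1}$ of the kernel vanishes. Its cokernel is supported in at most one point, so $H^q$ of the cokernel vanishes. Therefore $H^q(\Omega_\delta,\mathcal O^n)\to H^q(\Omega_\delta,\mathcal O)$ is onto.

By the $L^2_{\rm loc}$ Dolbeault isomorphism, each closed $f\in L^2_{0,q}(\Omega_\delta)$ can be written as
$$f=\sum(z_j-a_j)f_j+\bar\partial g,$$
with $f_j$ closed and $f_j,g\in L^2_{\rm loc}(\Omega_\delta)$. Hence $\Theta(f|_\Omega)=0$. By the approximation step, $\Theta=0$, a contradiction. This proves (E).

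If every point of $\Sigma$ is as in (a), a partition of unity gives a global subelliptic estimate. Then $N_q$ is compact by Rellich's lemma. ∎

## 6. Proof of Theorem B

### 6.1 The domains

Write $Z=(z,z^-,z^+,w)\in\mathbb C^m\times\mathbb C^{q-m}\times\mathbb C^{n-1-q}\times\mathbb C$. Let $\varphi\in C^4(\mathbb C^m)$ be real and smooth away from $0$, and suppose

$$\varphi=O(|z|^4)\text{ at }0,\qquad\varphi=o(|z|^{k+2})\text{ at }\infty,\qquad\lambda_{\max}(\varphi_{j\bar l})\ge-|z|^k.\tag{6.1}$$

Put
$$r=r_0+M|Z|^{k+2},\qquad r_0=-\operatorname{Im}w+\varphi(z)-|z^-|^2+|z^+|^2.$$
Then $r\in C^4$, $dr(0)\ne0$, and $r\to\infty$ at infinity.

Apply Sard's theorem to $-r_0/|Z|^{k+2}$ on $\{z\ne0\}$, and to its restriction to $\{z=0\}\setminus\{0\}$. For almost every $M\ge1$, we get $dr\ne0$ on $\{r=0\}$. Fix such an $M$, and let $\Omega$ be the component of $\{r<0\}$ adjacent to $0$.

The complex Hessian of $|Z|^{k+2}$ is at least $2|Z|^k$. Consider the subspace spanned by the $z^+$ directions, the $w$ direction, and a top eigenvector of $(\varphi_{j\bar l})$. It has dimension $n-q+1$, and the Hessian of $r$ is at least $|Z|^k$ on it. This has two consequences.

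* We have $\mu_q\gtrsim|Z|^k$ on $b\Omega$. At $0$, the Levi form has $m$ zero, $q-m$ negative and $n-1-q$ positive eigenvalues. So $\Omega$ is an $(m,k)$-domain.
* Each set $\{r<\delta\}$ is $q$-complete, with exhaustion $-\log(\delta-r)+|Z|^2$.

### 6.2 Test forms

For an integer $d\ge2$, let
$$g(z)=(z_1^d-z_m^d,\dots,z_{m-1}^d-z_m^d),$$
with $g=0$ if $m=1$. For $m\ge2$, the map $g$ is a submersion at each of its nonzero zeros. Hence, in all cases,

$$\operatorname{vol}\{\tfrac12\le|z|\le1,\ |g|^2\le\delta\}\lesssim\delta^{m-1}\qquad(\delta>0).\tag{6.2}$$

Near $0$, however, $\{|g|^2\le\delta\}$ has volume at least $c\delta^{m/d}$ for $\delta\le1$. The next lemma turns this disparity into a lower bound for solutions.

**Lemma 4.** *Fix $C_0$ and $0<\eta<1/2$. Let $R$ be small, let $\tau=R^{-k-2}$, and let $1\le\Lambda\le\tau$. Suppose that*

$$\big|\tau\varphi(z)+\Lambda|g(z/R)|^2\big|\le C_0\qquad(|z|\le R).\tag{6.3}$$

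*Then there is a nonzero $f\in L^2_{0,q}(\Omega)$ in the range of $\bar\partial$ whose minimal solution $u$ satisfies*

$$\|u\|^2\ge c\,\tau^{-q\eta}R^2\Lambda^{m-1-m/d}\,\|(1+\tau|r|)f\|^2.\tag{6.4}$$

*The constant $c>0$ is independent of $R$ and $\Lambda$.*

*Proof.* Put $\zeta=(z,z^-)\in\mathbb C^q$ and $P(\zeta)=\Lambda|g(z/R)|^2+\tau|z^-|^2$. Set
$$V_0=R^{2m}\Lambda^{-m/d}\tau^{m-q},\qquad V_1=\tau^{-(n+1-q)},\qquad V_2=R^{2m}\Lambda^{1-m}\tau^{m-q+q\eta}.$$

*The form $f$.* Choose a smooth function $f_0(\zeta)$ with $0\le f_0\le1$ and $\int f_0\asymp V_0$, supported in
$$\{|z|\le c_0R\Lambda^{-1/(2d)},\ |z^-|\le c_0\tau^{-1/2}\}.$$
Here $c_0\le1/4$ is fixed so small that $P\le1$ on this set. Define
$$G(w)=(\tau w+i(C_0+3))^{-n-2},\qquad f=f_0(\zeta)G(w)\,d\bar\zeta_1\wedge\dots\wedge d\bar\zeta_q.$$

If $\zeta\in\operatorname{supp}f_0$ and $r<1/\tau$, then (6.3) gives
$$|\tau w+i(C_0+3)|\ge1+\tau|z^+|^2.$$
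So $f$ is smooth and closed on $\{r<1/\tau\}$. By Andreotti–Grauert it is exact there. Its restriction to $\Omega$ is therefore in the $L^2$ range of $\bar\partial$.

On $\Omega\cap\operatorname{supp}f$, (6.3) also gives $1+\tau|r|\le|\tau w+i(C_0+3)|$. Integrating in $w$, then in $z^+$, then in $\zeta$, we obtain

$$\|(1+\tau|r|)f\|^2\lesssim V_0V_1.\tag{6.5}$$

The minimal solution $u$ is annihilated by the formal adjoint of $\bar\partial$. Hence it is smooth in $\Omega$, and its coefficients are harmonic off $\operatorname{supp}f$. The $d\bar\zeta_1\wedge\dots\wedge d\bar\zeta_q$ component of $\bar\partial u=f$ reads
$$f_0G=\sum_{j\le q}\partial u_j/\partial\bar\zeta_j,$$
where the $u_j$ are, up to sign, coefficients of $u$.

*The test function.* Let $\chi(\zeta)=\chi_1(z/R)\chi_2(z^-/R)$, where each $\chi_i$ is supported in the unit ball and equals $1$ on the ball of radius $1/2$. Let
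$$\Psi(z^+,w)=\Psi_1(\tau^{1/2}z^+)\Psi_2(\tau w-iA),$$
where each $\Psi_i$ is a radial bump function of integral one supported in the unit ball. Factors in absent variables are omitted.

On $\operatorname{supp}(\chi\Psi)$ we have $|Z|\le3R$ for small $R$. For a large fixed $A$, (6.3) therefore gives

$$\tau r\le-1-P\quad\text{on }\operatorname{supp}(\chi\Psi).\tag{6.6}$$

In particular, this support lies in $\Omega$.

Fix a large integer $N$. By the mean value property, $|\int\Psi\,\tau^{-N}\partial_w^NG|=c_NV_1$ with $c_N>0$. Since $\chi=1$ on $\operatorname{supp}f_0$, integration by parts in $\zeta$ gives

$$V_0V_1\lesssim R^{-1}\sum_j\int_{\operatorname{supp}\nabla\chi}\Big|\int\Psi\,\tau^{-N}\partial_w^Nu_j\,dV(z^+,w)\Big|\,dV(\zeta).\tag{6.7}$$

We split the outer integral into two parts.

*The part where $P\le\tau^\eta$.* Here $|z^-|\le\tau^{(\eta-1)/2}<R/2$, so $R/2\le|z|\le R$. By (6.2), this part has volume $O(V_2)$. Move the $w$ derivatives onto $\Psi$ and apply Cauchy–Schwarz. The contribution to (6.7) is $O(R^{-1}(V_2V_1)^{1/2}\|u\|)$.

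*The part where $P>\tau^\eta$.* By (6.6), each point in question is the center of a ball of radius $c\tau^{\eta-1}$ contained in $\Omega$. This ball misses $\operatorname{supp}f$, since $\tau^{\eta-1}=o(R)$. Interior estimates for harmonic functions give
$$|\tau^{-N}\partial_w^Nu_j|\lesssim\tau^{n-N\eta}\|u\|.$$
Now $V_2V_1$ is bounded below by a fixed power of $1/\tau$. So for large $N$, this part satisfies the same bound as the first.

Thus $\|u\|^2\gtrsim R^2(V_0/V_2)\,V_0V_1$. Together with (6.5), this is (6.4). ∎

### 6.3 Real-analytic examples

Take $\varphi=-|g|^2$. Its complex Hessian has rank at most $m-1$, so (6.1) holds when $2d<k+2$. Condition (6.3) holds with $\Lambda=R^{2d-k-2}$. The factor $R^2\Lambda^{m-1-m/d}$ in (6.4) equals
$$R^{10-16m/3}\quad\text{if }(d,k)=(3,12),\qquad R^{4-m}\quad\text{if }(d,k)=(2,4).$$
The exponent is negative for $m\ge2$ in the first case and for $m\ge5$ in the second. With $\eta$ small, $\|u\|/\|f\|\to\infty$ as $R\to0$. So the range of $\bar\partial$ is not closed. In both cases $r$ is a polynomial.

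### 6.4 Examples reaching the threshold

Let $m\ge2$ and $k>2$, and fix $d$ with $2d>k+2$. Take a smooth cutoff $\theta$ supported in $\{|z|\le3\}$ and equal to $1$ on $\{|z|\le2\}$. Take a smooth convex function $b$ on $\mathbb R$ with $b=0$ on $(-\infty,1]$ and $b'=1$ on $[4,\infty)$. Put
$$\Phi=-\theta|g|^2+C\,b(|z|^2).$$

For large $C$, the function $\Phi$ is plurisubharmonic where $|z|\ge2$. Where $|z|\le2$, it is the sum of $-|g|^2$ and a plurisubharmonic function. Thus $\lambda_{\max}(\Phi_{j\bar l})\ge0$ everywhere. Also $|\nabla^i\Phi|\lesssim|z|^{4-i}$ on $\mathbb C^m$ for $0\le i\le4$. Define
$$\varphi=\sum_{j\ge1}\varphi_j,\qquad\varphi_j(z)=2^{-j}R_j^4\,\Phi(z/R_j).$$

Choose the decreasing radii $R_j\le2^{-j^2}$ inductively, so small that for all $i<j$:

* $|\varphi_i|\le2^{-i}|z|^{k+2}$ and $\|\partial\bar\partial\varphi_i\|\le2^{-i}|z|^k$ on $\{|z|\le3R_j\}$;
* $|\varphi_j|\le2^{-j}R_i^{k+2}$ on $\{|z|\le1\}$.

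The first condition can be met because $\varphi_i$ vanishes to order $2d>k+2$ at $0$. The second can be met because $\varphi_j=O(R_j^2)$ on the unit ball.

The series converges locally in $C^4$, and $|\varphi|\lesssim|z|^4$. The sum is smooth away from $0$, because $\varphi_j$ is a quadratic polynomial on $\{|z|\ge3R_j\}$.

Given $z\ne0$, let $j$ be the largest index with $|z|\le3R_j$. At $z$:

* the terms with index above $j$ have nonnegative Hessian;
* the Hessian of $\varphi_j$ has a nonnegative eigenvalue;
* the Hessians of the earlier terms have total norm at most $|z|^k$.

If there is no such $j$, all the Hessians are nonnegative at $z$. This proves (6.1).

Condition (6.3) holds with $R=R_j$, $C_0=1$ and $\Lambda=2^{-j}R_j^{2-k}$. Along $\tau=R_j^{-k-2}$ we have $2^j=\tau^{o(1)}$. So Lemma 4 gives

$$\|u\|^2\ge\tau^{-2\varepsilon_d-q\eta-o(1)}\|(1+\tau|r|)f\|^2,\qquad\varepsilon_d=\varepsilon(m,k)+\frac{m(k-2)}{2d(k+2)}.\tag{6.8}$$

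If $(m-1)k>2m$, then $\varepsilon_d<0$ for large $d$. Taking $\eta$ small, we see that the range is not closed. This proves Theorem B(a).

For (b), use the same domains when $m\ge2$ and $k>2$. If $m=1$ or $k=2$, take $\varphi=0$ and $\Lambda=1$ instead. Lemma 4 then gives (6.8) with $\varepsilon_d$ replaced by $1/(k+2)=\varepsilon(m,k)$.

We may assume $\varepsilon<1/2$. Choose $d$ and $\eta$ so that $2\varepsilon_d+q\eta<2\varepsilon$, and suppose that (1.1) holds at $0$. By Section 2 and Theorem A(b), we have $\|h\|_{H^\varepsilon}^2\lesssim Q(h)$ globally. The fractional Hardy inequality $\||r|^{-\varepsilon}h\|\lesssim\|h\|_{H^\varepsilon}$, valid for $\varepsilon<1/2$, then gives $\||r|^{-\varepsilon}h\|^2\lesssim Q(h)$.

Take $h=N_qf$. Then $u=\bar\partial^*h$, and
$$\|u\|^2=Q(h)=(f,h)\lesssim\||r|^\varepsilon f\|\,\|u\|\le\tau^{-\varepsilon}\|(1+\tau|r|)f\|\,\|u\|.$$
This contradicts (6.8). ∎

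## 7. Proof of Proposition C

Let $A(x)$ be the matrix of $\mathcal L$ in an orthonormal frame of $E^0$, with $x$ geodesic normal coordinates at $p$. Then $\mu_q=\lambda_{\max}(A)$ and
$$A(x)=\tau^3_p(x)+\tfrac12\tau_p^4(x,x)+o(|x|^2).$$

Assume (HR), and suppose that $\mu_q(x_i)=o(|x_i|^2)$ along a sequence $x_i\to0$. We may assume $x_i/|x_i|\to X$. Dividing by $|x_i|$ gives $\tau^3_p(X)\le0$. Since $N\ge0$ and $\operatorname{tr}(N\tau_p^3(X))=0$, it follows that $\tau^3_p(X)N=0$. By (HR),
$$\operatorname{tr}(NA(x_i))/|x_i|^2\to\tfrac12\operatorname{tr}(N\tau^4_p(X,X))>0.$$
This contradicts $\operatorname{tr}(NA)\le\mu_q\operatorname{tr}N$. Hence $\mu_q\gtrsim|x|^2$ near $p$.

For the second assertion, take $Z=(z_1,z_2,w)$ and
$$r=-\operatorname{Im}w-|z_1z_2|^2+\tfrac1{10}|Z|^4+M|Z|^6.$$
The complex Hessian of $|z_1z_2|^2$ has rank at most one. As in Section 6.1, for almost every $M>0$, the component of $\{r<0\}$ adjacent to $0$ is a $(2,2)$-domain.

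Along $b\Omega\cap\{\operatorname{Re}w=0\}$, the Levi matrix is the complex Hessian of $-|z_1z_2|^2+\frac1{10}|z|^4$, up to $o(|z|^2)$. Its average over $|z|=s$ is
$$\big(-\tfrac12+\tfrac3{10}\big)s^2I+o(s^2)=-\tfrac15s^2I+o(s^2).$$

Weak $Z(2)$ would give a continuous matrix $N=I-\Upsilon\ge0$ with $\operatorname{tr}N(0)>0$ and $\operatorname{tr}(N\mathcal L)\ge0$. Averaging over $|z|=s$ and letting $s\to0$ gives $\operatorname{tr}N(0)\le0$, a contradiction. ∎
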